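\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assum}[thm]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\ind}{\mathbf 1}

\title{Switching under Knightian Uncertainty and Systems of\\
Reflected BSDEs: a Direct Proof of Well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}{\it
We give a short proof of the theorem of Hamad\`ene and Zhang on existence,
uniqueness and stability for systems of reflected BSDEs with nonlinear
interconnected obstacles. From the theory of BSDEs it uses only existence and
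comparison for scalar Lipschitz equations without reflection. A solution is
the limit of one increasing sequence of such equations, and Tanaka's formula
shows that this limit is continuous. For uniqueness we apply the same formula
to the largest gap between two solutions, following a component in which the
larger solution is off its obstacle. Neither switching strategies nor a
triangle inequality on the obstacles are needed for this. The starting and
stopping problem under Knightian uncertainty is solved as an application.}
\end{abstract}

\noindent{\bf AMS Classification subjects}: 60H10; 60G40; 93E20.
\medskip

\noindent{\bf Keywords}: Reflected BSDEs; Oblique reflection; Switching;
Knightian uncertainty; Penalization; Tanaka's formula.

\setcounter{section}{-1}
\section{Introduction}

Consider a power plant which at each moment is either running or idle. Its
income depends on its mode and on the market, and each change of mode has a
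cost. The manager chooses the sequence $\delta$ of times at which the mode
changes. If the law of the market is only known to belong to a family
$(P^u)_{u\in\cU}$, as in Chen and Epstein \cite{CE}, the income that can be
guaranteed is
\[
J^*=\sup_\delta\inf_u J(\delta,u),
\]
where $J(\delta,u)$ is the expected net income under $P^u$. Let $Y^j_t$ be the
corresponding value at time $t$ in mode $j$. Since an immediate switch is
always possible, each $Y^j$ stays above an obstacle made from the value of the
other mode. This leads to a system of backward stochastic differential
equations (BSDEs) with interconnected obstacles.

Such systems were used for two modes by Hamad\`ene and Jeanblanc \cite{HJ},
and for several modes by Carmona and Ludkovski \cite{CL} and by Djehiche,
Hamad\`ene and Popier \cite{DHP}. Hu and Tang \cite{HT} treated constant costs
and nonlinear generators. Hamad\`ene and Zhang \cite{HZ} allowed the
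generators to depend on all the components of $Y$, and the obstacles to be
nonlinear functions of $Y$. Their existence theorem and their uniqueness
theorem (Theorems 2.4 and 3.2 of \cite{HZ}, in the numbering of the 2007
preprint) are the subject of this paper.

The existence proof in \cite{HZ} iterates scalar reflected BSDEs \cite{EKPPQ}.
The limit is identified by means of Peng's monotonic limit theorem \cite{P}
and of the theory of reflection on discontinuous barriers \cite{PX}, and is
shown to be continuous afterwards. Uniqueness is obtained by induction on the
number of reflected equations. Each step of the induction represents a
solution as a supremum over strategies, and a strict triangle inequality on
the obstacles is required.

Later work keeps the representation by strategies. For additive costs,
Chassagneux, Elie and Kharroubi \cite{CEK} gave a short contraction argument
which removes the monotonicity of the generator. It takes as input the
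existence and representation results of \cite{HT,HZ}. Klimsiak \cite{K} and
Topolewski \cite{T} work in general filtrations, with generators independent
of $z$. They obtain existence for nonlinear obstacles from the theory of
reflection on discontinuous barriers, and uniqueness for additive costs from
the switching problem.

We prove the theorems of \cite{HZ} without reflected BSDE theory, Snell
envelopes, the monotonic limit theorem or the representation by strategies.
There are two points.
\begin{itemize}
\item[-] For existence, we prove that the limit of the approximations is
continuous \emph{before} identifying its equation. Tanaka's formula shows that
the limit cannot jump across a level lying above its obstacle, and this
excludes all jumps. By Dini's theorem the convergence is then uniform, and the
identification is routine.
\item[-] For uniqueness, we show that the largest gap between two solutions is
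always attained in a component where the reflection cannot spoil the usual
It\^o estimate. Tanaka's formula allows us to follow this component as it
changes. The stability estimate follows in a few lines, and the triangle
inequality turns out to be unnecessary.
\end{itemize}

Several ingredients are borrowed. The monotone iteration, its upper bound and
the idea of chasing jumps around a loop of modes come from \cite{HZ}; see also
\cite{DHP}. Penalization goes back to \cite{EKPPQ} and is used for switching
systems in \cite{HT,K}. Step 2 of our existence proof is the elementary first
part of the argument of \cite{P}. Selecting a maximizing index off the
obstacle is a standard device in comparison proofs for viscosity solutions;
see Ishii and Koike \cite{IK} and Hamad\`ene and Morlais \cite{HM}. Tanaka's
formula also appears in \cite{HT}, where it serves to bound the penalty terms.
To our knowledge, the two uses of it described above are new for these
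systems.

Section 1 fixes the notation and reduces the starting and stopping problem to
a system of two equations. Section 2 proves existence for the general system,
and Section 3 proves uniqueness and stability. These two sections do not
depend on the verification theorem of Section 1.

\section{The starting and stopping problem}

\subsection{Notation and model}

Let $B$ be a $d$-dimensional Brownian motion on a complete probability space
$(\Omega,\cF,P)$, and let $(\cF_t)_{t\le T}$ be its augmented filtration. We
use the following notation:
\begin{itemize}
\item[-] $\cH^2$ is the space of progressively measurable processes, of any
dimension, with $\|\eta\|^2:=E\int_0^T|\eta_t|^2dt<\infty$;
\item[-] $\cS^2$ is the space of continuous adapted real processes with
$E\sup_t|\eta_t|^2<\infty$, and $\cA$ consists of those which are
nondecreasing and start from $0$;
\item[-] $E_\lambda=E[\,\cdot\,|\cF_\lambda]$ for a stopping time $\lambda$.
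\end{itemize}
Besides basic stochastic calculus and functional analysis, Sections 2 and 3
use only two facts.
\medskip

\noindent{\bf Scalar BSDEs} \cite{PP}, \cite[Section 2]{EPQ}. Let
$\xi\in L^2(\cF_T)$. Let $g(t,y,z)$ be progressively measurable and uniformly
Lipschitz in $(y,z)$, with $g(\cdot,0,0)\in\cH^2$. Then
\[
Y_t=\xi+\int_t^Tg(s,Y_s,Z_s)ds-\int_t^TZ_sdB_s
\]
has a unique solution in $\cS^2\times\cH^2$. Moreover the comparison theorem
holds: if $(Y',Z',K')\in\cS^2\times\cH^2\times\cA$ and $F'\in\cH^2$ satisfy
$dY'=-F'dt-dK'+Z'dB$, $Y'_T\ge\xi$ and $F'_t\ge g(t,Y'_t,Z'_t)$, then
$Y'\ge Y$.
\medskip

\noindent{\bf Tanaka's formula} \cite[Theorem VI.1.2]{RY}. If $V$ is a
continuous semimartingale, then so is $V^+$, and
\begin{equation}\label{tanaka}
V^+-\int_0^\cdot\ind_{\{V_s>0\}}dV_s\quad\mbox{is nondecreasing.}
\end{equation}

We now describe the model of \cite{HZ}. In mode $j\in\{1,2\}$ the plant earns
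at rate $\psi_j\in\cH^2$, and leaving mode $j$ at time $t$ costs
$\varphi_j(t)$. The processes $\varphi_1,\varphi_2\in\cS^2$ are nonnegative,
and $\varphi_1(t)+\varphi_2(t)>0$ for all $t$. (In \cite{HZ} these data are
functions, of linear growth, of a factor process.) A strategy
$\delta=(\tau_n)_{n\ge0}$ is a nondecreasing sequence of stopping times with
$\tau_0=0$ and $\lim_n\tau_n=T$. On $[\tau_n,\tau_{n+1})$ the mode is $j_n$,
which equals $1$ for even $n$ and $2$ for odd $n$. The income rate and the
total cost are
\[
\psi^\delta=\sum_{n\ge0}\psi_{j_n}\ind_{[\tau_n,\tau_{n+1})},\qquad
\Gamma^\delta=\sum_{n\ge0}\varphi_{j_n}(\tau_{n+1})\ind_{\{\tau_{n+1}<T\}}.
\]

Let $\cU$ be the set of progressively measurable processes with values in a
compact metric space $U$. Let $b(t,v)\in\R^d$ be bounded, progressively
measurable, and continuous in $v\in U$. For $u\in\cU$, let $P^u$ be the
Girsanov measure under which $B^u=B-\int_0^\cdot b(t,u_t)dt$ is a Brownian
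motion. Its density has moments of all orders. We put
\[
J(\delta,u)=E^u\Big[\int_0^T\psi^\delta_t\,dt-\Gamma^\delta\Big]
\in[-\infty,\infty),\qquad G(t,z)=\min_{v\in U}z\cdot b(t,v).
\]
The function $G$ is uniformly Lipschitz in $z$. By measurable selection
\cite{B}, for each $Z\in\cH^2$ there is a control $u[Z]\in\cU$ which attains
the minimum in $G(t,Z_t)$.

\subsection{A verification theorem}

The system attached to this problem is, for $\{i,j\}=\{1,2\}$,
\begin{equation}\label{two}
\left\{\begin{array}{l}
(Y^j,Z^j,K^j)\in\cS^2\times\cH^2\times\cA,\\[2pt]
\displaystyle Y^j_t=\int_t^T[\psi_j(s)+G(s,Z^j_s)]ds-\int_t^TZ^j_sdB_s
+K^j_T-K^j_t,\\[8pt]
Y^j_t\ge Y^i_t-\varphi_j(t),\qquad [Y^j_t-Y^i_t+\varphi_j(t)]\,dK^j_t=0.
\end{array}\right.
\end{equation}
It has exactly one solution, by Corollary \ref{cor:two} below. For a strategy
$\delta$ we write $Z^\delta=\sum_nZ^{j_n}\ind_{[\tau_n,\tau_{n+1})}\in\cH^2$.
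The following is Theorem 1.3 of \cite{HZ}. We use the same pasting argument,
but take expectations directly, so that no auxiliary BSDE is needed.

\begin{thm}\label{thm:ver}
Set $\tau^*_0=0$ and
$\tau^*_{n+1}=\inf\{t\ge\tau^*_n:
Y^{j_n}_t=Y^{j_{n+1}}_t-\varphi_{j_n}(t)\}\wedge T$.
Then $\delta^*=(\tau^*_n)$ is a strategy and, with $u^*=u[Z^{\delta^*}]$,
\[
Y^1_0=J^*=\inf_{u\in\cU}J(\delta^*,u)=J(\delta^*,u^*).
\]
\end{thm}

\begin{proof}
If $\tau^*_n\uparrow\tau<T$, then by continuity both constraints in
\eqref{two} are equalities at $\tau$. This gives
$\varphi_1(\tau)+\varphi_2(\tau)=0$, which is excluded. So $\delta^*$ is a
strategy.

For any strategy $\delta$, \eqref{two} and $Y^1_T=Y^2_T=0$ yield
\[
Y^{j_n}_{\tau_n}\ge Y^{j_{n+1}}_{\tau_{n+1}}
-\varphi_{j_n}(\tau_{n+1})\ind_{\{\tau_{n+1}<T\}}
+\int_{\tau_n}^{\tau_{n+1}}[\psi^\delta_t+G(t,Z^\delta_t)]dt
-\int_{\tau_n}^{\tau_{n+1}}Z^\delta_tdB_t,
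\]
with equality for $\delta=\delta^*$. Sum over $n$, noting that
$Y^{j_n}_{\tau_n}\to0$, and write $dB=dB^u+b(t,u_t)dt$. By the Cauchy--Schwarz
inequality $E^u(\int_0^T|Z^\delta_t|^2dt)^{1/2}<\infty$, so
$\int_0^TZ^\delta dB^u$ has mean zero under $P^u$. Hence
\[
Y^1_0\ge J(\delta,u)
+E^u\int_0^T[G(t,Z^\delta_t)-Z^\delta_t\cdot b(t,u_t)]dt,
\]
again with equality for $\delta^*$. The last term is nonpositive, and it
vanishes for $u=u[Z^\delta]$. Therefore $Y^1_0\ge\inf_uJ(\delta,u)$ for every
$\delta$, while $Y^1_0=J(\delta^*,u^*)\le J(\delta^*,u)$ for every $u$.
\end{proof}

\section{Systems of reflected BSDEs: Existence}

For $j=1,\dots,m$, let $A_j\subset\{1,\dots,m\}\setminus\{j\}$ be the set of
modes that can be reached from mode $j$. We are given $\cF_T$-measurable
variables $\xi_j$ and progressively measurable coefficients $f_j(t,\vec y,z)$
and $h_{j,i}(t,y)$, $i\in A_j$. Here $\vec y=(y_1,\dots,y_m)$, and
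inequalities between vectors are componentwise. Put
\[
H_j(t,\vec y)=\max_{i\in A_j}h_{j,i}(t,y_i),\qquad\max\emptyset=-\infty.
\]
The general system is, for $j=1,\dots,m$,
\begin{equation}\label{sys}
\left\{\begin{array}{l}
(Y^j,Z^j,K^j)\in\cS^2\times\cH^2\times\cA,\\[2pt]
\displaystyle Y^j_t=\xi_j+\int_t^Tf_j(s,\vec Y_s,Z^j_s)ds-\int_t^TZ^j_sdB_s
+K^j_T-K^j_t,\\[8pt]
Y^j_t\ge H_j(t,\vec Y_t),\qquad
\ind_{\{Y^j_t>H_j(t,\vec Y_t)\}}\,dK^j_t=0.
\end{array}\right.
\end{equation}
In particular $K^j=0$ when $A_j$ is empty. The hypotheses are those of
\cite[Assumption 2.2]{HZ}.

\begin{assum}\label{A}
\begin{enumerate}
\item[(i)] The $\xi_j$ are square integrable, and
$\phi_t:=\max_j\sup_{\vec y:\,y_j=0}|f_j(t,\vec y,0)|$ belongs to $\cH^2$.
\item[(ii)] $f_j$ is Lipschitz in $(y_j,z)$ with a constant $L$. It is
continuous and nondecreasing in each $y_i$, $i\ne j$.
\item[(iii)] $h_{j,i}$ is continuous in $(t,y)$ and nondecreasing in $y$, and
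$h_{j,i}(t,y)\le y$. For every loop
$j_2\in A_{j_1},\dots,j_k\in A_{j_{k-1}},\ j_1\in A_{j_k}$ and all $(t,y)$,
\begin{equation}\label{loop}
h_{j_1,j_2}(t,\cdot)\circ\cdots\circ h_{j_k,j_1}(t,\cdot)\,(y)<y.
\end{equation}
\item[(iv)] $\xi_j\ge H_j(T,\vec\xi\,)$ for every $j$.
\end{enumerate}
\end{assum}

\begin{thm}\label{thm:ex}
Under Assumption \ref{A}, the system \eqref{sys} has a solution.
\end{thm}

Condition \eqref{loop} enters, both here and in Section 3, only through the
first of the next two lemmas.

\begin{lem}\label{lem:free}
Fix $(t,\omega)$, a vector $\vec y$ and a nonempty set $I$ of indices. Suppose
that $y_j>h_{j,i}(t,y_i)$ whenever $j\in I$ and $i\in A_j\setminus I$. Then
$y_j>H_j(t,\vec y)$ for some $j\in I$.
\end{lem}

\begin{proof}
Otherwise each $j\in I$ has a successor $i\in A_j$ with
$y_j\le h_{j,i}(t,y_i)$, and this successor must lie in $I$. Following
successors we find a loop $j_1,\dots,j_k$. By monotonicity,
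$y_{j_1}\le h_{j_1,j_2}(t,\cdot)\circ\cdots\circ h_{j_k,j_1}(t,\cdot)(y_{j_1})$,
contrary to \eqref{loop}.
\end{proof}

\begin{lem}\label{lem:mazur}
Let $X^n=\int_0^\cdot\alpha^n_sds+\int_0^\cdot\beta^n_sdB_s$, where
$(\alpha^n,\beta^n)$ is bounded in $\cH^2$. There is a continuous process $X$
such that, almost surely, for all $s\le t$,
\[
\liminf_n(X^n_t-X^n_s)\le X_t-X_s\le\limsup_n(X^n_t-X^n_s).
\]
\end{lem}

\begin{proof}
By weak compactness and Mazur's lemma, suitable convex combinations of
$\{(\alpha^k,\beta^k):k\ge n\}$ converge in $\cH^2$ as $n\to\infty$. By Doob's
inequality the same combinations $\hat X^n$ of the $X^k$ converge in $\cS^2$
to some $X$, hence a.s.\ uniformly along a subsequence. Finally,
$\hat X^n_t-\hat X^n_s$ lies between the infimum and the supremum of
$X^k_t-X^k_s$ over $k\ge n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Below, $C$ denotes constants which do not depend on $n$.
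\medskip

\noindent{\it Step 1. An increasing sequence.}
Put $\bar f(t,y,z)=\phi_t+L|y|+L|z|$, so that
$|f_j(t,\vec y,z)|\le\bar f(t,y_j,z)$. Let $(\bar Y,\bar Z)$ solve the scalar
BSDE with data $(\max_j|\xi_j|,\bar f)$. Then $(-\bar Y,-\bar Z)$ solves the
one with the opposite data. Write $f_j(t,\vec y;y,z)$ for $f_j(t,\vec y,z)$
with $y_j$ replaced by $y$. Set $Y^{j,0}=-\bar Y$. For $n\ge1$, let
$(Y^{j,n},Z^{j,n})$ solve the scalar BSDE with terminal value $\xi_j$ and
generator
\[
g_{j,n}(t,y,z)=f_j(t,\vec Y^{n-1}_t;y,z)
+n\big(H_j(t,\vec Y^{n-1}_t)-y\big)^+.
\]
These equations are well posed, and
\begin{equation}\label{mono}
-\bar Y\le Y^{j,n-1}\le Y^{j,n}\le\bar Y.
\end{equation}
Indeed, if all the components of $\vec Y^{n-1}$ are at most $\bar Y$, then
$H_j(\cdot,\vec Y^{n-1})\le\bar Y$. So $g_{j,n}(\cdot,0,0)\in\cH^2$, and the
penalty vanishes at $y=\bar Y_t$; comparison gives $Y^{j,n}\le\bar Y$.
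Monotonicity in $n$ also follows by comparison, because $g_{j,1}\ge-\bar f$,
and $\vec Y^n\ge\vec Y^{n-1}$ implies $g_{j,n+1}\ge g_{j,n}$.

Write $Y^{j,n}=Y^{j,n}_0+X^{j,n}-K^{j,n}$, where
\begin{gather*}
F^{j,n}_t=f_j(t,\vec Y^{n-1}_t;Y^{j,n}_t,Z^{j,n}_t),\qquad
X^{j,n}_t=-\int_0^tF^{j,n}_sds+\int_0^tZ^{j,n}_sdB_s,\\
K^{j,n}_t=n\int_0^t\big(H_j(s,\vec Y^{n-1}_s)-Y^{j,n}_s\big)^+ds.
\end{gather*}
By \eqref{mono} and the equation,
$\|F^{j,n}\|+\|K^{j,n}_T\|_{L^2}\le C(1+\|Z^{j,n}\|)$. It\^o's formula for
$|Y^{j,n}|^2$ then gives
\[
\|Z^{j,n}\|^2\le E|\xi_j|^2
+2E\Big[\sup_t\bar Y_t\Big(\int_0^T|F^{j,n}_t|dt+K^{j,n}_T\Big)\Big]
\le C(1+\|Z^{j,n}\|).
\]
Consequently
\begin{equation}\label{bound}
\|Z^{j,n}\|+\|F^{j,n}\|+\|K^{j,n}_T\|_{L^2}\le C.
\end{equation}
Let $Y^j=\sup_nY^{j,n}$. Since $\vec Y^{n-1}\le\vec Y$, we have
\begin{equation}\label{supp}
\ind_{\{Y^{j,n}_t>H_j(t,\vec Y_t)\}}\,dK^{j,n}_t=0.
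\end{equation}

\noindent{\it Step 2. The limit is right continuous and satisfies the
constraints.}
Let $X^j$ be given by Lemma \ref{lem:mazur} for the sequence $(X^{j,n})_n$.
For $s\le t$,
\[
Y^j_t-Y^j_s\le\liminf_n(X^{j,n}_t-X^{j,n}_s)\le X^j_t-X^j_s.
\]
Thus $Y^j-X^j$ is nonincreasing, so $Y^j$ has one-sided limits and
$Y^j_{t-}\ge Y^j_t\ge Y^j_{t+}$. As a supremum of continuous paths, $Y^j$ is
lower semicontinuous. Hence $Y^j_{t+}=Y^j_t$. By Fatou's lemma and
\eqref{bound},
\[
E\int_0^T\big(H_j(t,\vec Y_t)-Y^j_t\big)^+dt
\le\liminf_n\frac1n\,EK^{j,n}_T=0.
\]
By right continuity and Assumption \ref{A}(iv), it follows that, almost
surely, $Y^j_t\ge H_j(t,\vec Y_t)$ for all $t\le T$.
\medskip

\noindent{\it Step 3. The limit is continuous.}
For each $j$ and each rational $a$, let $X^{j,a}$ be given by Lemma
\ref{lem:mazur} for the sequence
\[
X^{j,n,a}=\int_0^\cdot\ind_{\{Y^{j,n}_r>a\}}\,dX^{j,n}_r,\qquad n\ge1.
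\]
Only countably many processes are involved, so we may argue on a fixed path.
Suppose that $H_j(r,\vec Y_r)\le a$ for all $r\in[s,t)$. Then
$\int_s^t\ind_{\{Y^{j,n}_r>a\}}dK^{j,n}_r=0$ by \eqref{supp}, and Tanaka's
formula gives
\[
(Y^{j,n}_t-a)^+-(Y^{j,n}_s-a)^+\ge X^{j,n,a}_t-X^{j,n,a}_s.
\]
Taking the upper limit in $n$, we obtain
\begin{equation}\label{level}
(Y^j_t-a)^+-(Y^j_s-a)^+\ge X^{j,a}_t-X^{j,a}_s.
\end{equation}

Assume now that $I=\{j:Y^j_{t-}>Y^j_t\}$ is nonempty for some $t\in(0,T]$. For
$j\in I$ and $i\in A_j\setminus I$, Step 2 gives
\[
h_{j,i}(t,Y^i_{t-})=h_{j,i}(t,Y^i_t)\le Y^j_t<Y^j_{t-}.
\]
By Lemma \ref{lem:free}, applied to $\vec Y_{t-}$, there are $j\in I$ and a
rational $a$ such that
\[
\max\big(Y^j_t,\,H_j(t,\vec Y_{t-})\big)<a<Y^j_{t-}.
\]
Since the $h_{j,i}$ are continuous, \eqref{level} applies for all $s<t$ close
to $t$. As $s\uparrow t$, its right side tends to $0$ and its left side tends
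to $a-Y^j_{t-}<0$. This contradiction shows that $\vec Y$ is continuous.
\medskip

\noindent{\it Step 4. Passage to the limit.}
By Dini's theorem, $\varepsilon_n=\max_j\sup_t(Y^j_t-Y^{j,n}_t)$ tends to $0$
almost surely, and by \eqref{mono} also in $L^2$. For $k\ge n$, It\^o's formula
for $|Y^{j,k}-Y^{j,n}|^2$ and \eqref{bound} give
\[
\|Z^{j,k}-Z^{j,n}\|^2\le
2E\Big[\varepsilon_n\Big(\int_0^T|F^{j,k}_t-F^{j,n}_t|dt
+K^{j,k}_T+K^{j,n}_T\Big)\Big]\le C\|\varepsilon_n\|_{L^2}.
\]
So $Z^{j,n}$ converges in $\cH^2$ to some $Z^j$. Next,
\[
|F^{j,n}_t-f_j(t,\vec Y_t,Z^j_t)|\le L\varepsilon_n+L|Z^{j,n}_t-Z^j_t|
+|f_j(t,\vec Y^{n-1}_t;Y^j_t,Z^j_t)-f_j(t,\vec Y_t,Z^j_t)|.
\]
The last term is at most $2\bar f(t,\bar Y_t,Z^j_t)$. It tends to $0$ by
Assumption \ref{A}(ii), since increasing limits can be taken one coordinate at
a time. Hence $F^{j,n}\to f_j(\cdot,\vec Y,Z^j)$ in $\cH^2$. It follows that
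$K^{j,n}$ converges in $\cS^2$ to some $K^j\in\cA$, and that the equation in
\eqref{sys} holds.

Along a subsequence, $K^{j,n}\to K^j$ uniformly, almost surely. If
$Y^j>H_j(\cdot,\vec Y)$ on a compact interval, then
$Y^{j,n}>H_j(\cdot,\vec Y)$ on that interval for large $n$. By \eqref{supp},
$K^{j,n}$ is constant there, and hence so is $K^j$. This is the last condition
in \eqref{sys}.
\end{proof}

The construction also yields the complements stated in \cite[Section 2]{HZ}.

\begin{cor}
Let $(\tilde Y^j,\tilde Z^j,\tilde K^j)_j$ solve \eqref{sys} for data which
satisfy Assumption \ref{A} and $\tilde\xi_j\ge\xi_j$, $\tilde f_j\ge f_j$,
$\tilde h_{j,i}\ge h_{j,i}$. Then the solution constructed above satisfies
$Y^j\le\tilde Y^j$ for all $j$. In particular it is the minimal solution.
\end{cor}

\begin{proof}
Since $\tilde f_j\ge-\bar f$, comparison gives $Y^{j,0}\le\tilde Y^j$. If
$Y^{i,n-1}\le\tilde Y^i$ for all $i$, the penalty in $g_{j,n}$ vanishes at
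$\tilde Y^j_t$, and comparison gives $Y^{j,n}\le\tilde Y^j$.
\end{proof}

Let $\lambda_1\le\lambda_2\le T$ be stopping times. By \emph{the system on
$[\lambda_1,\lambda_2]$} we mean \eqref{sys} with this interval in place of
$[0,T]$, with $K^j_{\lambda_1}=0$, and with terminal values
$\xi_j\in L^2(\cF_{\lambda_2})$. Assumption \ref{A}(iv) is then read as
$\xi_j\ge H_j(\lambda_2,\vec\xi\,)$.

\begin{cor}\label{cor:stop}
Under Assumption \ref{A}, the system on $[\lambda_1,\lambda_2]$ has a
solution.
\end{cor}

\begin{proof}
Apply the construction to $\xi_j$, $f_j\ind_{\{t\le\lambda_2\}}$ and
$h_{j,i}(t\wedge\lambda_2,y)$. On $[\lambda_2,T]$ we have $Y^{j,0}\le\xi_j$.
By induction on $n\ge1$, $g_{j,n}(t,\xi_j,0)=0$ for $t>\lambda_2$, and so
$Y^{j,n}=\xi_j$ on $[\lambda_2,T]$. Thus $Y^j_{\lambda_2}=\xi_j$. Restrict the
solution to $[\lambda_1,\lambda_2]$ and subtract $K^j_{\lambda_1}$ from $K^j$.
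\end{proof}

\section{Uniqueness}

We write $|\vec y|_\infty=\max_j|y_j|$ and add the following hypothesis.

\begin{assum}\label{B}
\begin{enumerate}
\item[(i)] $|f_j(t,\vec y,z)-f_j(t,\vec y\,',z')|
\le L(|\vec y-\vec y\,'|_\infty+|z-z'|)$.
\item[(ii)] $|h_{j,i}(t,y)-h_{j,i}(t,y')|\le|y-y'|$ for $i\in A_j$.
\end{enumerate}
\end{assum}

These are parts (i) and (iii) of \cite[Assumption 3.1]{HZ}. The remaining part
asks that $i\in A_j$ and $k\in A_i$ imply $k\in A_j\cup\{j\}$ and
$h_{j,i}(t,h_{i,k}(t,y))<h_{j,k}(t,y)$, with $h_{j,j}(t,y)=y$. We do not
assume it.

\begin{thm}\label{thm:un}
Let Assumptions \ref{A} and \ref{B} hold.
\begin{enumerate}
\item[(i)] The system on $[\lambda_1,\lambda_2]$ has exactly one solution
$(Y^j,Z^j,K^j)_j$.
\item[(ii)] Let $(\tilde Y^j,\tilde Z^j,\tilde K^j)_j$ be a solution for other
data $(\tilde\xi_j,\tilde f_j)$ and the same $h_{j,i}$. Denote differences by
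$\Delta Y^j=Y^j-\tilde Y^j$ and so on, and put
$\|\Delta f_t\|=\sum_j\sup_{\vec y,z}|(f_j-\tilde f_j)(t,\vec y,z)|$. Then
\begin{equation}\label{stab}
\max_j|\Delta Y^j_{\lambda_1}|^2\le
E_{\lambda_1}\Big[e^{C(\lambda_2-\lambda_1)}\max_j|\Delta\xi_j|^2
+C\int_{\lambda_1}^{\lambda_2}\|\Delta f_t\|^2dt\Big],
\end{equation}
where $C$ depends only on $L$ and $T$.
\end{enumerate}
\end{thm}

\subsection{Following the maximum}

The maximum of finitely many semimartingales grows at least as fast as
whichever maximizing component one chooses to follow. This is a standard
consequence of Tanaka's formula. What matters for us is that ties may be
broken in any predictable way.

\begin{lem}\label{lem:max}
Let $V^1,\dots,V^m$ be continuous semimartingales and $V=\max_jV^j$. Let
$\iota$ be a predictable process with values in $\{1,\dots,m\}$ such that
$V^{\iota_t}_t=V_t$ for all $t$. Then
$V-\sum_j\int_0^\cdot\ind_{\{\iota_t=j\}}dV^j_t$ is nondecreasing.
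\end{lem}

\begin{proof}
As $x\vee y=x+(y-x)^+$, the process $V$ is a continuous semimartingale. The
process $R^j=V-V^j$ equals its positive part, so \eqref{tanaka} says that
$\int_0^\cdot\ind_{\{R^j_t=0\}}dR^j_t$ is nondecreasing. Since
$\{\iota=j\}\subset\{R^j=0\}$, the same is true of
$\int_0^\cdot\ind_{\{\iota_t=j\}}dR^j_t$. Now sum over $j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:un}}

We first prove \eqref{stab} for any two solutions. All processes are
considered on $[\lambda_1,\lambda_2]$; formally, we shift time by $\lambda_1$
and stop at $\lambda_2$. Put $D=\max_j|\Delta Y^j|$. Call an index $j$
\emph{good} at $(t,\omega)$ if $|\Delta Y^j_t|=D_t$ and
\[
\Delta Y^j_t>0\ \Rightarrow\ Y^j_t>H_j(t,\vec Y_t),\qquad
\Delta Y^j_t<0\ \Rightarrow\ \tilde Y^j_t>H_j(t,\vec{\tilde Y}_t).
\]

A good index always exists. This is clear if $D_t=0$. If $D_t>0$, we may
assume by symmetry that $I=\{j:\Delta Y^j_t=D_t\}$ is nonempty. For $j\in I$
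and $i\in A_j\setminus I$, the monotonicity of $h_{j,i}$ and Assumption
\ref{B}(ii) give
\[
h_{j,i}(t,Y^i_t)\le h_{j,i}(t,\tilde Y^i_t)+(\Delta Y^i_t)^+
<\tilde Y^j_t+D_t=Y^j_t.
\]
So Lemma \ref{lem:free} provides a good index in $I$.

Let $\iota_t$ be the smallest good index. It is predictable, being defined by
inequalities between continuous adapted processes. By the last condition in
\eqref{sys},
\begin{equation}\label{sign}
\ind_{\{\iota_t=j\}}\,\Delta Y^j_t\,(dK^j_t-d\tilde K^j_t)\le0.
\end{equation}
Put $\Delta F^j_t=f_j(t,\vec Y_t,Z^j_t)
-\tilde f_j(t,\vec{\tilde Y}_t,\tilde Z^j_t)$. It\^o's formula reads
\[
d|\Delta Y^j_t|^2=\big(|\Delta Z^j_t|^2-2\Delta Y^j_t\Delta F^j_t\big)dt
-2\Delta Y^j_t(dK^j_t-d\tilde K^j_t)+2\Delta Y^j_t\Delta Z^j_tdB_t.
\]
With $c=(L+1)^2$, Assumption \ref{B}(i) gives
\[
2\Delta Y^j_t\Delta F^j_t\le2D_t\big(LD_t+L|\Delta Z^j_t|+\|\Delta f_t\|\big)
\le cD_t^2+|\Delta Z^j_t|^2+\|\Delta f_t\|^2.
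\]
Applying Lemma \ref{lem:max} to $V^j=|\Delta Y^j|^2$ and using \eqref{sign},
we get
\[
d(D_t^2)\ge-\big(cD_t^2+\|\Delta f_t\|^2\big)dt+dM_t,\qquad
dM_t=2\Delta Y^{\iota_t}_t\Delta Z^{\iota_t}_tdB_t.
\]
Since $\sup_tD_t\in L^2$ and $\Delta Z^j\in\cH^2$, we have
$E\langle M\rangle_{\lambda_2}^{1/2}<\infty$. By the Burkholder--Davis--Gundy
inequality, $\int e^{c(t-\lambda_1)}dM_t$ is therefore a uniformly integrable
martingale. Integrating $d(e^{c(t-\lambda_1)}D_t^2)$ and conditioning, we
obtain
\[
D_{\lambda_1}^2\le E_{\lambda_1}\Big[e^{c(\lambda_2-\lambda_1)}D_{\lambda_2}^2
+\int_{\lambda_1}^{\lambda_2}e^{c(t-\lambda_1)}\|\Delta f_t\|^2dt\Big].
\]
This proves \eqref{stab} with $C=\max(c,e^{cT})$.

For (i), existence is Corollary \ref{cor:stop}. Given two solutions with the
same data, apply \eqref{stab} with $(t\vee\lambda_1)\wedge\lambda_2$ in place
of $\lambda_1$. By continuity, $Y^j=\tilde Y^j$. The quadratic variation of
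$\Delta Y^j$ then vanishes, so $Z^j=\tilde Z^j$, and the equation gives
$K^j=\tilde K^j$.\qed

\subsection{Two consequences}

\begin{cor}\label{cor:two}
The system \eqref{two} has exactly one solution.
\end{cor}

\begin{proof}
The data $\xi_j=0$, $f_j=\psi_j(t)+G(t,z)$ and $h_{j,i}(t,y)=y-\varphi_j(t)$
satisfy Assumptions \ref{A} and \ref{B}. Here \eqref{loop} is the condition
$\varphi_1+\varphi_2>0$.
\end{proof}

The proof of \eqref{stab} used neither the monotonicity of $f_j$ nor the bound
$\phi$. A fixed point argument, as in \cite{CEK}, therefore extends the result
of that paper to nonlinear obstacles.

\begin{cor}
Suppose that $\xi_j\in L^2(\cF_T)$ and $f_j(\cdot,0,0)\in\cH^2$, and that
Assumption \ref{A}(iii),(iv) and Assumption \ref{B} hold. Then \eqref{sys} has
exactly one solution.
\end{cor}

\begin{proof}
For an $\R^m$-valued $R\in\cH^2$, the generators $f_j(t,R_t,z)$ do not depend
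on $\vec y$, and they satisfy Assumptions \ref{A} and \ref{B}. Let $\Phi(R)$
be the component $\vec Y$ of the corresponding solution. By \eqref{stab} there
is a constant $C'>0$ such that
\[
E|\Phi(R)_t-\Phi(R')_t|_\infty^2\le C'\int_t^TE|R_s-R'_s|_\infty^2\,ds.
\]
So $\Phi$ is a contraction for the norm
$(E\int_0^Te^{2C't}|R_t|_\infty^2dt)^{1/2}$. Its fixed points correspond
exactly to the solutions of \eqref{sys}.
\end{proof}

\end{document}
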